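\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\td}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\bL}{\underline{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}
\newcommand{\Part}[2]{\smallskip\noindent\textbf{Part #1:} (\emph{#2})}

\begin{document}

\title[Sharp decay on radiating spacetimes]{Sharp Decay for Waves on Radiating Spacetimes\\ That Do Not Settle Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

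\begin{abstract}
We consider the wave equation on radiating spacetimes in $1+3$ dimensions which approach Minkowski space at a rate $r^{-\delta}$, $\delta>0$. No decay or smallness of the time derivatives of the metric is required on bounded regions of space. We show that local energy decay alone implies the conformal energy and pointwise bounds which Oliver obtained under additional non-trapping and stationarity hypotheses. For localized data we improve the interior rate from $t^{-3/2}$ to $t^{-3/2-\delta}$, and prove that this is optimal for every $\delta$. The improved rate persists if local energy decay loses derivatives. Stronger decay of one metric component at null infinity gives all rates up to $t^{-2-\delta}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a smooth, asymptotically flat Lorentzian metric on $[0,\infty)\times\R^3$. We study the late time behavior of solutions to
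\begin{equation}\label{wave}
P\phi:=\sqrt{|g|}\,\Box_g\phi=F .
\end{equation}
The data are in $C_c^\infty$, and $F$ is smooth and compactly supported on bounded time intervals. Our constants do not depend on these supports.

Oliver \cite{O} introduced a class of metrics with the weak decay that gravitational radiation produces at null infinity. For these he deduced from local energy decay that $|\phi|\ls\jap{t+r}^{-1}\jap{t-r}^{-1/2}$. His theorem has two further hypotheses: null geodesics are not trapped, and $\p_tg=O(t^{-\gamma})$ on bounded regions of space for some $\gamma>0$. The second is what allows commutation with the scaling field, and it excludes, for example, time-periodic metrics. We remove both hypotheses and determine the optimal rate of decay in the resulting class.

\subsection{Decay assumptions on the metric}
Write $r=|x|$ and $\omega=x/r$. Fix
\[
\delta>0,\qquad 0\le\nu\le\tfrac12,\qquad \lambda=\delta+\nu .
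\]

\begin{assum}[Radiating metric]\label{A1}
The components of $g$ and $g^{-1}$ are bounded, and $g^{00}\le-c<0$. There is a function $u$, with $u+r$ smooth and $\p_tu\approx1$, for which the following hold. Here $\tau_-=\jap u$, $\tau_+=\jap{t+r}$, and $\tau_0=\tau_-/\tau_+$.
\begin{enumerate}[i)]
\item $u=t-r$ outside $\{t>1,\ \frac12t<r<2t\}$, and $|\p^J\p(u+r-t)|\ls r^{-\delta}\tau_-^{-|J|}$.
\item Let $h=\sqrt{|g|}\,g^{-1}-\mk^{-1}$, where $|g|$ and the Minkowski metric $\mk$ refer to the coordinates $(u+r,x)$. Then $|\p^Jh|\ls\jap r^{-\delta-|J|}$ on $\{r\le\frac12t\}\cup\{r\le1\}$.
\item On the remaining set use the Bondi coordinates $(u,x)$, with derivatives $\p_u,\td\p_i$. For every product $\mathsf D$ of the fields $\tau_-\p_u$ and $r\td\p_i$,
\begin{equation}\label{bondi}
\begin{aligned}
|\mathsf Dh^{ij}|&\ls r^{-\delta}, & |\mathsf Dh^{ui}|&\ls r^{-\delta}\tau_0^{\frac12+\nu},\\
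|\mathsf D(h^{ui}-\omega^i\omega_jh^{uj})|&\ls r^{-\delta}\tau_0, & |\mathsf Dh^{uu}|&\ls r^{-\delta}\tau_0^2 .
\end{aligned}
\end{equation}
\end{enumerate}
\end{assum}

For $\nu=0$ this is the metric assumption of \cite{O} with $\gamma=0$. (It includes the bound $|g|-1=O(\jap r^{-\delta})$, which is also used there.) The parameter $\nu$ affects only the component $h^{ur}$. Schwarzschild space has these asymptotics with $\delta=1$, $\nu=\frac12$.

\subsection{Local energy decay}
The letters $R,T,U,V$ usually denote dyadic numbers $\ge1$. Set
\[
\|w\|_{LE}=\sup_RR^{-\frac12}\|(\p w,R^{-1}w)\|_{L^2(\jap r\approx R)},\qquad
\|F\|_{LE^*}=\sum_RR^{\frac12}\|F\|_{L^2(\jap r\approx R)},
\]
where the $L^2$ norms are taken in spacetime. Our main hypothesis is the same as in \cite{O}.

\begin{assum}[Local energy decay]\label{A2}
Uniformly in $0\le t_0<t_1$,
\begin{equation}\label{LED}
\|w\|_{LE[t_0,t_1]}\ls\|\p w(t_0)\|_{L^2}+\|Pw\|_{LE^*[t_0,t_1]} .
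\end{equation}
\end{assum}

For the sharp pointwise bound it can be replaced by a version which permits trapping and horizons.

\begin{assum}[Local energy decay with loss]\label{A3}
The spacetime is $[0,\infty)\times(\R^3\setminus\mathcal O)$, where $\mathcal O$ is a possibly empty, smooth, bounded open set with connected complement. The boundary $[0,\infty)\times\p\mathcal O$ is uniformly spacelike, and future directed causal curves exit through it. There is an integer $\ell\ge0$ such that for every $m$, uniformly in $T$,
\[
\sum_{|J|\le m}\|\p^Jw\|_{LE[0,T]}\ls\sum_{|J|\le m+\ell}\big(\|\p\p^Jw(0)\|_{L^2}+\|\p^JPw\|_{LE^*[0,T]}\big).
\]
\end{assum}

Under Assumption \ref{A2} we put $\ell=0$.

\subsection{Vector fields and weighted norms}
Let $Z$ range over the translations, rotations, boosts and the scaling field $S$ of the coordinates $(u+r,x)$. The symbol $Z^{\le k}\phi$ stands for the array $(Z^I\phi)_{|I|\le k}$. With $Q_{U,V}=\{\tau_-\approx U,\ \tau_+\approx V\}$, define
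\begin{align*}
\|\phi(t)\|_{CE_k}&=\|Z^{\le k+1}\phi(t)\|_{L^2_x},\qquad
\|\phi\|_{CH_k}=\sup_{U,V}VU^{-\frac12}\|r^{-1}\td\p_r(rZ^{\le k}\phi)\|_{L^2(Q_{U,V})},\\
\|F\|_{N_k}&=\sum_{U,V,R}(UVR)^{\frac12}\|Z^{\le k}F\|_{L^2(Q_{U,V}\cap\{\jap r\approx R\})},\qquad
\|f\|_{H^a_k}=\sum_{|J|\le k}\|\jap r^{a+|J|}\nabla_x^Jf\|_{L^2_x}.
\end{align*}
In the interior we use $\|w\|_{LE_{j,m}}=\sum_{j\le|J|\le j+m}\|\p^Jw\|_{LE}$ and the analogous norm $LE^*_{j,m}$. On $\C_T=\{\frac12T\le t\le2T,\ r\le\frac12t\}$ we set, for $k=0,1$,
\[
A_{k,m}(\phi;T)=\sum_{j\le k}T^{1+j}\|\phi\|_{LE_{j,m}(\C_T)},\qquad
B_{k,m}(F;T)=\sum_{j\le k}T^{1+j}\|F\|_{LE^*_{j,m}(\C_T)} .
\]

\subsection{Statement of the main results}

\begin{thm}[Conformal energy]\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, solutions of \eqref{wave} satisfy, for $k=0,1$,
\begin{equation}\label{main1}
\sup_t\|\phi(t)\|_{CE_k}+\|\phi\|_{CH_k}+\Big(\sum_TA_{k,0}(\phi;T)^2\Big)^{\frac12}\ls\|\p\phi(0)\|_{H^1_k}+\|F\|_{N_k}.
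\end{equation}
Moreover $\sup\tau_+\tau_-^{1/2}|\phi|\ls\|\p\phi(0)\|_{H^1_1}+\|F\|_{N_1}$.
\end{thm}

\begin{thm}[Sharp pointwise decay]\label{T2}
Suppose that Assumption \ref{A1} holds, together with either Assumption \ref{A2} or Assumption \ref{A3}. There is an integer $n$ such that for every $\epsilon>0$,
\begin{equation}\label{main2}
\sup\tau_+\tau_-^{\frac12+\lambda}|\phi|\ls\|\p\phi(0)\|_{H_n^{1+\lambda+\epsilon}}+\sup\tau_+^{\frac52+\lambda}\tau_-^{1+\epsilon}|Z^{\le n}F| .
\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{T3}\
\begin{enumerate}[I)]
\item For all $\delta,\nu$ there is a non-trapping metric, flat in $r\le\frac12t$ and satisfying Assumptions \ref{A1} and \ref{A2}, and a solution with $F=0$ and $C_c^\infty$ data, such that $\limsup_{t\to\infty}t^{\frac32+\lambda}|\phi(t,0)|>0$.
\item Under Assumptions \ref{A1} and \ref{A2}, estimate \eqref{main1} can fail for $k=2$.
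\end{enumerate}
\end{thm}

Thus the optimal interior rate in Oliver's class is $t^{-3/2-\delta}$, whether or not the metric settles down. For $\delta=1$, $\nu=\frac12$, Theorem \ref{T2} gives the rate $t^{-3}$ of Price's law with no stationarity hypothesis.

\subsection{Comparison with previous literature}
The left side of \eqref{main1} dominates the conformal energy norms of \cite{O}, and the data norms are the same. For $F=0$, Theorem \ref{T1} therefore contains all three parts of the main theorem there. The source norms also agree when $k=0$. When $k=1$ they differ: we apply every $Z$ to $F$, while \cite{O} applies only $\p_u$, $S$ and rotations, and adds a weighted interior norm.

For metrics that do not settle down, the rate $t^{-1}$ was obtained by Yang \cite{Y} when $g$ is flat outside a cylinder, and by Moschidis \cite{Mos} on general radiating backgrounds. Moschidis also proves the rate $t^{-3/2}$ when suitable deformation tensors decay in time, and $t^{-3/2+O(\varepsilon)}$ when they are only $\varepsilon$-small. Oliver and Sterbenz \cite{OS} prove the rate $t^{-3/2}$ on radiating black hole spacetimes, assuming that $t\p_tg$ is bounded in the interior. Faster rates are due to Tataru \cite{Tat} and Morgan \cite{Mor} for stationary metrics, and to Metcalfe, Tataru and Tohaneanu \cite{MTT} and Looi \cite{Looi} for coefficients with bounded scaling derivatives. The general theories of Luk and Oh \cite{LO} and Hintz \cite{H1,H2} concern backgrounds which become stationary at late times. We know of no earlier result, for a general class of metrics, which reaches $t^{-3/2}$ from local energy decay alone.

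Several of these papers go further in other directions. In particular, \cite{OS} allows dyadically summable decay of $h$ in place of a power, controls any number of vector fields, and treats nonlinear equations. We do not address the first or third point, and Theorem \ref{T3} rules out the analog of the second in our class. We make no attempt to minimize $n$.

\subsection{Organization of the paper}
We never commute $P$ with a weighted vector field near the origin. Instead we compare $P$ with operators whose coefficients have been flattened there, and we commute $P$ itself only with translations. Since $P$ annihilates constants, local energy decay holds for $\p\phi$ with only $\p F$ on the right. This gives a $t^2$-weighted bound for $\p^2\phi$, which replaces the scaling field.

Section \ref{s2} contains preliminaries. In Section \ref{s3} we state four estimates and deduce Theorems \ref{T1} and \ref{T2} from them. The three which concern flattened operators are proved in Sections \ref{s4} and \ref{s5}. The fourth, an approximate Huygens principle for $P$, is proved in Sections \ref{s6} and \ref{s7}. Section \ref{s8} proves Theorem \ref{T3}.

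Some of our tools are borrowed. Section \ref{s4} uses the conformal multiplier of \cite{LS,O}, with a weight in $u$ as in \cite{Al,O}. The pointwise iteration in Section \ref{s5} follows \cite{MTT,Looi}. The multiplier in Lemma \ref{rad} is of the type used in \cite{DR,OS}. Gluing an interior solution to an exterior one is in the spirit of Vainberg \cite{V}.

\subsection{Basic notation}
We write $\Box=-\p_t^2+\Delta$ and $\delta_0=\frac12\min(\delta,1)$. The smooth function $\chi_0$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and $\chi_R=\chi_0(r/R)$. For a weight $w$, the class $\mathcal S(w)$ consists of the functions $c$ with $|Z^Ic|\ls w$ for all $I$. Cutoffs to the sets $Q_{U,V}$ are chosen in $\mathcal S(1)$. We put $\hat S=S+2$ and $\hat Z=Z$ for the other fields, so that $\Box Z=\hat Z\Box$. Until the end of Section \ref{s7} we take $\mathcal O=\emptyset$.

\section{Preliminary Setup}\label{s2}

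\subsection{Reduction to the asymptotic region}\label{reduce}
Let $T_*$ be large; it will be increased finitely many times. From now on \emph{$t$ denotes $u+r$}, so that
\[
u=t-r,\qquad P=\p_a\mathfrak g^{ab}\p_b,\qquad \mathfrak g=\mk^{-1}+h .
\]
The old and new time functions agree outside $\frac12t<r<2t$, and their differentials differ by $O(r^{-\delta})$. In $t\ge T_*$ the new slices are therefore uniformly spacelike, and the old slices are graphs over $\R^3$ of slope at most $\frac14$. All spacetime norms are unchanged up to constants.

Let $\zeta_*=1-\chi_0(1+4(t-T_*)/\jap r)$. The set $\{\zeta_*\ne1\}$ lies in the union of a compact set and $\{r>3t\}$. Let $d(V)$ be the part of
$\|\phi(0)\|_{L^2}+\|\p\phi(0)\|_{H^1_k}+\|F\|_{N_k}$
coming from $\tau_+\approx V$. By Hardy's inequality $\|d\|_{\ell^2}$ is bounded by the right side of \eqref{main1}. Rescaled local energy estimates give
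\begin{equation}\label{local}
\sup_t\|Z^{\le k+1}\phi(t)\|_{L^2(\tau_+\approx V,\ \zeta_*\ne1)}+\|[P,\zeta_*]\phi\|_{N_k(\tau_+\approx V)}\ls d(V).
\end{equation}
Similarly, in the setting of Theorem \ref{T2}, these estimates and Sobolev embedding bound $\tau_+^{3/2+\lambda+\epsilon}|Z^{\le n-2}\phi|$ on $\{\zeta_*\neq1\}$ by the right side of \eqref{main2}. It thus suffices to estimate $\zeta_*\phi$.

Henceforth all functions vanish for $t\le T_*$, and $E$ denotes the forward solution operator of $P$.

\subsection{Regular perturbations}
A symmetric tensor $h'$ is called \emph{$\sigma$-regular} if $|\p^Jh'|\ls t^{-\sigma-|J|}$ in $r\le\frac12t$, and \eqref{bondi} holds for $h'$ in $r\ge\frac12t$ with $\sigma$ in place of $\delta$. Each estimate below needs these bounds for only finitely many derivatives. We use two examples:
\begin{equation}\label{h01}
h_0=(1-\chi_0(8r/t))\,h,\qquad h_1=(1-\chi_0(r/t^{1-\eta}))\,h .
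\end{equation}
The first is $\delta$-regular and equals $h$ in $r\ge\frac14t$. The second is $\frac\delta2$-regular up to any prescribed order, provided $0<\eta\le\frac12$ is small enough.

Given a regular $h'$, write $H=\p_ah'^{ab}\p_b$ and $P'=\Box+H$, and let $E'$ be the forward solution operator of $P'$. For $h_0$, $h_1$ and $0$ we denote it by $E_0$, $E_1$ and $E_\mk$.

Let $\Sigma$ range over Lipschitz graphs over $\R^3$ of slope at most $\frac14$, and set
\[
\|\phi\|_{X_k}=\sup_\Sigma\|Z^{\le k+1}\phi\|_{L^2(\Sigma)}+\|\phi\|_{CH_k},\qquad
\|F\|_{Y_k}=\sum_{U,V}VU^{\frac12}\|Z^{\le k}F\|_{L^2(Q_{U,V})} .
\]
The norms $Y_k$ and $N_k$ are equivalent on $r\ge\frac14t$.

Each translation is a combination of the $Z$ with coefficients in $\mathcal S(\tau_-^{-1})$. In $r\ge\frac14t$, each $\td\p_i$ is such a combination with coefficients in $\mathcal S(\tau_+^{-1})$. Expanding $H$ in Bondi coordinates, we find
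\begin{equation}\label{Hform}
H=\sum_{|I|\le2}c_IZ^I,\qquad c_I\in\mathcal S\big(\tau_+^{-2-\sigma}\tau_0^{\nu-\frac12}\big).
\end{equation}
The operator $HZ^I-\hat Z^IH$ has order $|I|+1$ and coefficients in the same class. Any operator $H'$ of order $j+1$ with such coefficients satisfies
\begin{equation}\label{Hest}
\|H'\phi\|_{Y_k(\tau_+\approx V)}\ls\sum_{U\ls V}V^{-\frac12-\sigma}\|Z^{\le k+j+1}\phi\|_{L^2(Q_{U,V})}\ls V^{-\frac34\sigma}\|\phi\|_{X_{k+j}} .
\end{equation}

We also need a support property. Let $f=(2-t^{-\delta/4})u$ and
\[
\D_V=\{t\ge\tfrac14V,\ f\ge\tfrac1{100}V\}.
\]
On the lateral boundary of $\D_V$ we have $\frac12t\le r\le t$. There $|h^{uu}|\ls ut^{-1-\delta/2}$ and $\mathfrak g(du,dt)=-1+o(1)$, so $df$ is timelike. The same holds for all the auxiliary operators in this paper. Hence \emph{forward solutions with sources in $\D_V$ are supported in $\D_V$}. This set contains $\C_V$, and $u\gtrsim V$ on it.

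\subsection{Standard estimates}
We use the Klainerman--Sobolev inequality \cite{K}
\begin{equation}\label{KS}
\tau_+\tau_-^{\frac12}|\phi(t,x)|\ls\|Z^{\le2}\phi(t)\|_{L^2_x}.
\end{equation}
We also use the following theorem of Metcalfe and Tataru \cite{MT}, in the form recorded in \cite[Section 1.2]{MST}. If $\sum_R\sum_{|J|\le2}R^{|J|}\sup_{\jap r\approx R}|\p^Jh'|$ is sufficiently small, then
\begin{equation}\label{MT}
\|w\|_{LE[t_0,t_1]}+\|\p w\|_{L^\infty L^2[t_0,t_1]}\ls\|\p w(t_0)\|_{L^2}+\|(\Box+\p_ah'^{ab}\p_b)w\|_{(LE^*+L^1L^2)[t_0,t_1]} .
\end{equation}
Next, if $|\p h|\ls\jap r^{-1-\delta_0}$ on the support of $w$, the timelike multiplier $\mathfrak g^{0b}\p_b$ gives
\begin{equation}\label{energy}
\|\p w\|_{L^\infty L^2}\ls\|w\|_{LE}+\|Pw\|_{LE^*}.
\end{equation}
Finally, let $\theta$ be a cutoff with $|\p^J\theta|\ls T^{-|J|}$. Multiplication by $\theta$ is bounded for $A_{k,m}$ and $B_{k,m}$, and
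\begin{equation}\label{cut}
B_{k,m}([P,\theta]w;T)\ls A_{k,m}(w;T).
\end{equation}
This follows from $[P,\theta]=2\mathfrak g^{ab}\p_a\theta\,\p_b+P\theta$ and Leibniz' rule. The only delicate term is $(\p^JP\theta)w$ with $|J|\ge1$. For it one uses
$|\p^JP\theta|\ls T^{-3}+T^{-1}\jap r^{-2-\delta_0}$,
which bounds its $LE^*$ norm by $T^{-1}\|w\|_{LE}$.

\section{Proof of the Main Estimates}\label{s3}

\subsection{Four estimates}
In the first two propositions $h'$ is $\sigma$-regular, and $k,N\ge0$ are arbitrary integers. Let
\[
\K=(1+t^2+r^2)\p_t+2tr\p_r+2t .
\]

\begin{prop}[Conformal energy]\label{PA}
We have
\begin{equation}\label{bilin}
\|\phi\|_{X_k}^2\ls\sum_{|I|\le k}\iint|\hat Z^IP'\phi|\,|\K Z^I\phi|\,dxdt,\qquad
\|\K\phi\|_{L^2(Q_{U,V})}\ls VU^{\frac12}\|\phi\|_{X_0}.
\end{equation}
In particular $\|E'F\|_{X_k}\ls\|F\|_{Y_k}$. The same bounds hold on every slab $t\le T$.
\end{prop}

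On $\td\C_T=\{\frac14T\le t\le2T,\ r\le\frac34t\}$ define
\[
[\phi]_{k,T}=\sum_{|J|\le k+1}T^{|J|-\frac12}\|\p^J\phi\|_{L^2(\td\C_T)}\ls\|\phi\|_{X_k}.
\]

\begin{prop}[Interior decay]\label{PB}
If $F$ is supported in $\tau_+\approx V$, then
\[
[E'F]_{k,T}\ls\big((V/T)^N+T^{-\frac\sigma2}\big)\|F\|_{Y_k}.
\]
The left side vanishes unless $V\ls T$.
\end{prop}

Fix $0<\epsilon\le\frac\delta2$, which is no restriction in Theorem \ref{T2}. Set
\[
\|\phi\|_{W_k^a}=\sup\tau_+\tau_-^{\frac12+a}|Z^{\le k}\phi|,\qquad
\|F\|_{W_k^{*a}}=\sup\tau_+^{\frac52+a}\tau_-^{1+\epsilon}|Z^{\le k}F| .
\]

\begin{prop}[Tails]\label{PC}
There is an integer $m_0$, independent of $k$ and $N$, with the following properties.
\begin{enumerate}[I)]
\item $\|E_0F\|_{W_k^a}\ls\|F\|_{W^{*a}_{k+m_0}}$ for $0<a\le\lambda$.
\item If $G$ is supported in $\C_V$, then
\begin{equation}\label{tail}
\sup_t\|Z^{\le k+1}E_0G(t)\|_{L^2(\tau_-\approx U)}\ls\Big[\Big(\frac VU\Big)^N+V^{-\frac\delta2}\Big(\frac VU\Big)^\lambda\Big]\|G\|_{Y_k}+V^{-N}U^{-\lambda}\|G\|_{Y_{k+m_0}} .
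\end{equation}
The left side vanishes unless $V\ls U$.
\end{enumerate}
\end{prop}

\begin{prop}[Approximate Huygens principle]\label{PD}
Suppose that Assumption \ref{A2} or \ref{A3} holds. For $k\in\{0,1\}$ and all $m,N$ there is $\mu>0$ such that, if $F$ is supported in $\C_V$ and $\frac14V\le T\le V^{1+\mu}$, then
\[
A_{k,m}(EF;T)\ls(V/T)^NB_{k,m+2\ell}(F;V).
\]
\end{prop}

We now derive the main theorems from these propositions.

\subsection{An inequality between dyadic scales}
Let $P\phi=F$. Choose cutoffs $\chi,\chi'$ depending on $r/t$, with $\chi=1$ for $r\le\frac13t$, $\chi=0$ for $r\ge\frac12t$, $\chi'=1$ for $r\le\frac14t$, and $\chi'=0$ for $r\ge\frac13t$. With $G=-[P,\chi]\phi$ we have
\begin{equation}\label{ext}
(1-\chi)\phi=E_0\big((1-\chi)F+G\big).
\end{equation}
A dyadic partition in $t$ gives $G=\sum_VG_V$, where $G_V$ is supported in $\C_V\cap\{r\ge\frac13t\}$. Therefore
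\begin{equation}\label{GV}
\sum_{j\le m}V^{-j}\|G_V\|_{Y_{k+j}}\ls A_{k,m}(\phi;V).
\end{equation}
Applying \eqref{energy} and \eqref{cut} to the derivatives of order at most $k$ of a time cutoff of $\chi\phi$, we also get
\begin{equation}\label{int}
\sup_{T\le t\le2T}\|\chi\phi(t)\|_{CE_k}\ls A_{k,0}(\phi;T)+B_{k,0}(\chi F;T).
\end{equation}

\begin{lem}\label{scales}
Let $k,m,N,\mu$ be as in Proposition \ref{PD}, and put $m'=m+2\ell$. For dyadic $T_1$ with $2T^{1/(1+\mu)}\le T_1\le\frac1{16}T$, let $\theta=\chi_0(t/T_1)$ and $\phi^e=E_0((1-\chi)F+\theta G)$. Then
\begin{equation}\label{key}
A_{k,m}(\phi;T)\ls\Big(\frac{T_1}T\Big)^NA_{k,m'}(\phi;T_1)+\sum_{T_1\le T'\le4T}\Big(\frac{T'}T\Big)^N\Big(B_{k,m'}(\chi F;T')+\sum_{j\le m'}T'^{-j}[\phi^e]_{k+j,T'}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $w=\phi-\theta\chi\phi-(1-\chi')\phi^e$. Since $h_0=h$ on the support of $1-\chi'$,
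\[
Pw=(1-\theta)\chi F-[P,\theta]\chi\phi+[P,\chi']\phi^e .
\]
By \eqref{ext}, $\phi^e=(1-\chi)\phi$ for $t\le T_1$. Hence $Pw$ is supported in $\{t\ge T_1,\ r\le\frac12t\}$. Decompose it dyadically in $t$ and apply Proposition \ref{PD} to each piece, using \eqref{cut} for the middle term. On $\C_T$ we have $\phi=w+(1-\chi')\phi^e$. The terms containing $\phi^e$ live where $r\approx t$, so they are bounded by the norms $[\,\cdot\,]$ in \eqref{key}.
\end{proof}

The point is that $\phi^e$ involves only the $G_V$ with $V\le2T_1$. Below we fix an integer $N\ge\lambda+2$. Unless otherwise stated, we take $T_1\approx T^{1/(1+\mu)}$.

\subsection{Proof of Theorem \ref{T1}}
After the reduction of Section \ref{reduce}, the norm of the source in $N_k(\tau_+\approx V)$ is $O(d(V))$. Write $A(T)=A_{k,0}(\phi;T)$. Proposition \ref{PB} and \eqref{GV} give
\[
[\phi^e]_{k,T'}\ls\sum_{V\ls T'}\big((V/T')^N+T'^{-\frac\delta2}\big)\big(d(V)+1_{V\le2T_1}A(V)\big).
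\]
Inserting this in \eqref{key}, we obtain for some $\kappa>0$
\[
A(T)\ls\sum_{V\ls T}\big(V/T+T^{-\frac\delta2}\big)d(V)+T^{-\kappa}\sum_{V\le T/8}A(V).
\]
By Schur's test, the first sum has $\ell^2$ norm $O(\|d\|_{\ell^2})$. Since $\sum_TT^{-\kappa}\log T<\infty$, the discrete Gronwall inequality gives $\sup A\ls\|d\|_{\ell^2}$. Reinserting this bound yields $\|A\|_{\ell^2}\ls\|d\|_{\ell^2}$.

Estimate \eqref{int} now controls $\chi\phi$ in $CE_k$. By Hardy's inequality it controls $\chi\phi$ in $CH_k$ as well.

For $(1-\chi)\phi$ apply \eqref{bilin} to \eqref{ext}. The contribution of $G$ to the integral is $O(\sum_TA(T)^2)$. The contribution of the commutator with $\zeta_*$ is $O(\sum_Vd(V)^2)$, by \eqref{local}. The original source contributes $O(\|F\|_{N_k}\|(1-\chi)\phi\|_{X_k})$. This proves \eqref{main1}, since the original time slices are among the graphs $\Sigma$. The pointwise bound follows from \eqref{KS}.\qed

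\subsection{Proof of Theorem \ref{T2}}
Normalize the right side of \eqref{main2} to be $1$, and take $n$ large. After the reduction of Section \ref{reduce}, $F$ is bounded in $W^{*\lambda}_{n-3}$. For the finitely many $j,m$ used below, this and Proposition \ref{PC}.I give
\[
B_{1,m}(\chi F;T)+[E_0((1-\chi)F)]_{j,T}\ls T^{-\lambda}.
\]
Write $A_m(T)=A_{1,m}(\phi;T)$.

\step{1}{A polynomial bound}
Under Assumption \ref{A3} we have directly $A_m(T)\ls T^2$, for all $m$ in a range that grows with $n$. Under Assumption \ref{A2}, use \eqref{key} with $T_1=T/16$, together with Proposition \ref{PA} and \eqref{GV}. The result is
$A_m(T)\ls1+\sum_{V\le T/8}A_m(V)$,
and hence $A_m(T)\ls T^{C_m}$.

In either case $\|G_V\|_{Y_{1+2\ell+m_0}}\ls V^C$ for some $C$. So we may take the exponent in \eqref{tail} so large that its last term is $O(V^{-1}U^{-\lambda})$ for $G=G_V$ and $k\le1+2\ell$.

\step{2}{The interior}
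By \eqref{tail} and \eqref{GV}, for $V\ls T'$ we have
\[
\sum_{j\le2\ell}T'^{-j}[E_0\theta G_V]_{1+j,T'}\ls\big((V/T')^N+V^{-\frac\delta2}(V/T')^\lambda\big)A_{2\ell}(V)+V^{-1}T'^{-\lambda}.
\]
Insert this in \eqref{key} with $m=0$. For $V\le2T_1$ we have $(V/T)^{N-1}\ls V^{-\mu}(V/T)^\lambda$. With $\kappa=\min(\mu,\frac\delta2)$ we conclude that
\begin{equation}\label{boot}
A_0(T)\ls T^{-\lambda}+\sum_{V\le T/8}V^{-\kappa}(V/T)^\lambda A_{2\ell}(V).
\end{equation}

Suppose that $A_0(T)\ls T^{-s}$ with $s<\lambda$. Then $A_{2\ell}(T)\ls T^{-s+\kappa/2}$. This is trivial if $\ell=0$. Otherwise it follows from the interpolation inequality $A_{2\ell}\ls A_0^{1-2\ell/m}A_m^{2\ell/m}$ and the bound $A_m\ls T^2$, with $m$ large.

Now \eqref{boot} improves $s$ to $\min(\lambda,s+\frac\kappa4)$. Starting from Step 1, after finitely many iterations we reach $A_0(T)\ls T^{-\lambda}$. By \eqref{int} and \eqref{KS}, $|\chi\phi|\ls t^{-3/2-\lambda}$.

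\step{3}{The exterior}
The term $E_0((1-\chi)F)$ in \eqref{ext} is bounded in $W_0^\lambda$. By Step 2, $\|G_V\|_{Y_1}\ls V^{-\lambda}$. Summing \eqref{tail} over $V\ls U$ gives
\[
\sup_t\|Z^{\le2}E_0G(t)\|_{L^2(\tau_-\approx U)}\ls U^{-\lambda}.
\]
Apply \eqref{KS} to a cutoff of $E_0G$ to $\tau_-\approx U$. This completes the proof.\qed

\section{Conformal Energy Estimate}\label{s4}

\begin{proof}[Proof of Proposition \ref{PA}]
We work on a slab $t\le T$, where all norms are finite. Let $\psi=r\phi$, $v=t+r$, $L=\p_t+\p_r=\td\p_r$ and $\bL=\p_t-\p_r$. Then $r\K\phi=K\psi$, where
\[
K=\tfrac12\big(\jap v^2L+\jap u^2\bL\big)=\jap u^2\p_u+2r(u+r)\td\p_r .
\]
This implies the second bound in \eqref{bilin}. Given $U$, choose a decreasing function $q(u)\in[1,2]$ with $|q'|\ls\tau_-^{-1}$ and $-q'\approx U^{-1}$ on $\tau_-\approx U$. We multiply $P'\phi$ by $q\K\phi$ and integrate below a graph $\Sigma$.

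\step{1}{The flat part}
Set
\[
e_+=\jap v^2(L\psi)^2+\jap u^2r^{-2}|\nabla_\omega\psi|^2,\qquad
e_-=\jap u^2(\bL\psi)^2+\jap v^2r^{-2}|\nabla_\omega\psi|^2 .
\]
We have $r\Box\phi=-\bL L\psi+r^{-2}\Delta_\omega\psi$ and $L(\jap v^2r^{-2})+\bL(\jap u^2r^{-2})=0$. Hence
\[
-2qK\psi\cdot r\Box\phi=\tfrac12\bL(qe_+)+\tfrac12L(qe_-)-q'e_+-\operatorname{div}_\omega\big(2qr^{-2}K\psi\nabla_\omega\psi\big).
\]
There is no flux through $r=0$, where $e_+=e_-$. The radial and angular components of the current are each bounded by its time component $\frac q2(e_++e_-)$. So the flux through $\Sigma$ is comparable to $\int_\Sigma(e_++e_-)\,drd\omega$.

Along radial lines in $\Sigma$ we have $-du/dr\ge\frac34$. Hardy's inequality in $u$ therefore bounds $\|\psi\|_{L^2(drd\omega)}^2$ by this flux. Hardy's inequality in $r$, applied in $r\le\frac12t$, then bounds $\|\tau_+\psi/r\|^2_{L^2(drd\omega)}$ as well. Thus the flux is comparable to $\|Z^{\le1}\phi\|_{L^2(\Sigma)}^2$. The term $-q'e_+$ controls the part of $\|\phi\|_{CH_0}^2$ on $\tau_-\approx U$.

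\step{2}{The perturbation}
We claim that $H\phi$ contributes $O(T_*^{-\sigma/2}\|\phi\|_{X_0}^2)$. For a vector field $X$,
\begin{equation}\label{mult}
\p_a(h'^{ab}\p_b\psi)X\psi=\p_a\big(h'^{ab}\p_b\psi\,X\psi-\tfrac12X^ah'(d\psi,d\psi)\big)+\tfrac12(\mathcal L_Xh'+h'\operatorname{div}X)(d\psi,d\psi).
\end{equation}
Take $X=qK$, and split $h'$ into parts supported in $r\le\frac34t$ and in $r\ge\frac12t$.

For the first part use \eqref{mult} with $\phi$ in rectangular coordinates, and integrate $2tq\phi H\phi$ by parts once. The bulk terms are $O(t^{-1-\sigma}|Z^{\le1}\phi|^2)$ and the boundary terms are $O(t^{-\sigma}|Z^{\le1}\phi|^2)$. Both are acceptable.

For the second part use the coordinates $(u,r,\omega)$ and the measure $dudrd\omega$. In these coordinates
\[
rH\phi=\p_a(h'^{ab}\p_b\psi)-r^{-1}(\p_ah'^{ar})\psi .
\]
The potential is $O(\tau_+^{-2-\sigma}\tau_0^{-1/2})$, so it is handled as in \eqref{Hest}. Put $p_1=\tau_-|\p_u\psi|+|\nabla_\omega\psi|$ and $p_2=\tau_+|\td\p_r\psi|$. Then
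\[
\iint_{Q_{U,V}\cap\{r\ge t/2\}}(p_1^2+\tau_0^{-1}p_2^2)\,dudrd\omega\ls V\|\phi\|_{X_0}^2 .
\]
By \eqref{bondi},
\[
|h'^{ab}||\p_a\psi||\p_b\psi|\ls\tau_+^{-2-\sigma}(p_1^2+\tau_0^{-\frac12}p_1p_2+p_2^2),\qquad
|h'^{ub}\p_b\psi|\ls\tau_+^{-1-\sigma}(\tau_0p_1+\tau_0^{\frac12}p_2).
\]
The first bound holds with an extra factor $\tau_+$ when $h'^{ab}$ is replaced by $X(h'^{ab})$. The nonzero derivatives of $X$ satisfy $|\p_uX^u|+|\td\p_rX^r|\ls\tau_+$ and $|\p_uX^r|\ls\tau_+\tau_0^{-1}$. The last of these occurs only in the term $\p_uX^r\,\td\p_r\psi\,h'^{ub}\p_b\psi$.

It follows that the bulk term in \eqref{mult} is $O(\tau_+^{-1-\sigma}(p_1^2+\tau_0^{-1}p_2^2))$. Its integral is $O(\sum_VV^{-\sigma}\log V)\|\phi\|_{X_0}^2$.

In the $r$ component of the current in \eqref{mult}, the two terms $X^rh'^{ur}\p_u\psi\,\td\p_r\psi$ cancel. All other terms of the current are $O(\tau_+^{-\sigma}(p_1^2+p_2^2))$ in a unit frame. This proves the claim. Taking the supremum over $U$ and $\Sigma$ gives the case $k=0$.

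\step{3}{Higher order}
We have $P'Z^I\phi=\hat Z^IP'\phi+(HZ^I-\hat Z^IH)\phi$. By \eqref{Hest}, the last term contributes $O(T_*^{-\sigma/2}\|\phi\|_{X_k}^2)$, and this can be absorbed.
\end{proof}

\section{Commutators}\label{s5}

The next lemma lets us trade rough sources for derivatives of smoother ones.

\begin{lem}\label{lift}
If $F$ is supported in $Q_{U,V}\cap\{t\ge T_*\}$, then $F=\sum_{|I|\le1}\hat Z^IF_I$, where $\|F_I\|_{Y_{k+1}}\ls\|F\|_{Y_k}$ for every $k$. The $F_I$ vanish for $t\le T_*$ and are supported in a slight enlargement of $Q_{U,V}$, or of $\C_V$ if $F$ is supported there. In the latter case the fields $\hat Z$ may be replaced by $V\p$.
\end{lem}

\begin{proof}
Use the coordinates $s=t/V$ and $y$, where $y=(u/U,\omega)$ if $U\ll V$, and $y=x/V$ otherwise. In these coordinates the region has unit size, and the $Z$ span the tangent space with uniformly smooth coefficients.

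Let $\Lambda=(1-\Delta_y)^{1/2}$, and solve $(\p_s+\Lambda)f=F$ forward in $s$. Then $\|f\|_{H^{k+1}}\ls\|F\|_{H^k}$, and
\[
F=\p_sf+\Lambda^{-1}f-\operatorname{div}_y\nabla_y\Lambda^{-1}f .
\]
Multiply by a cutoff equal to $1$ on the support of $F$, and move all coefficients inside the derivatives.
\end{proof}

\subsection{Inversions}

\begin{proof}[Proof of Proposition \ref{PB}]
The support statement is finite speed of propagation. We may assume $N\ge\max(1,\sigma)$, $V\ls T$ and $\|F\|_{Y_k}=1$. Let $\phi=E'F$. For $t\le2T$ it is supported in $\tau_+\ls T$.

\step{1}{The case $k\ge N$}
By Proposition \ref{PA} we may assume $V\ll T$. We have $\phi=E_\mk(F-H\phi)$. By Huygens' principle, sources in $t+r<T/16$ do not affect $\td\C_T$. Thus \eqref{Hest} and the flat case of Proposition \ref{PA} give
\begin{equation}\label{low}
[\phi]_{k-1,T}\ls T^{-\frac\sigma2}.
\end{equation}

To recover the lost derivative, use the generators of inversions
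\[
K_a=2x_a(S+1)-x^bx_b\,\p_a,\qquad \Box K_a=\hat K_a\Box,\qquad \hat K_a=K_a+4x_a .
\]
Here $x^0=t$, and indices are lowered with $\mk$. Each $K_a$ is a combination of $1$ and the $Z$ with coefficients in $\mathcal S(\tau_+)$. For $|\alpha|=k$, the operator $HK^\alpha-\hat K^\alpha H$ therefore has order $k+1$, and its coefficients are $\tau_+^k$ times larger than those in \eqref{Hform}. Proposition \ref{PA} on $t\le2T$, together with \eqref{Hest}, gives
\[
[K^\alpha\phi]_{0,T}\ls V^k+\sum_{V'\ls T}V'^{\,k-\frac34\sigma}\ls V^k+T^{k-\frac\sigma2}.
\]
The matrix $2x_ax^b-x^cx_c\delta_a^b$ has square $(x^cx_c)^2I$, and $|x^cx_c|\approx T^2$ on $\td\C_T$. So the vector parts of $K_a/T$ and the fields $T\p$ are equivalent frames there. Hence
\[
[\phi]_{k,T}\ls T^{-k}\sum_{|\alpha|=k}[K^\alpha\phi]_{0,T}+[\phi]_{k-1,T},
\]
and \eqref{low} finishes this case.

\step{2}{Descent from $k+1$ to $k$}
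Fix $T$. Let $b(V)$ be the best constant in $[E'F]_{k,T}\le b(V)\|F\|_{Y_k}$ for $F$ supported in $\tau_+\approx V$. It is finite, and it vanishes for $V\gg T$. By Lemma \ref{lift}, applied on each $Q_{U,V}$,
\[
E'F=\sum_{|I|\le1}Z^IE'F_I+E'F',\qquad F'=\sum_{|I|\le1}(\hat Z^IH-HZ^I)E'F_I .
\]
Use the estimate of order $k+1$ for the first sum, and \eqref{Hest} for $F'$. We get
\[
b(V)\ls(V/T)^N+T^{-\frac\sigma2}+\bar b,\qquad \bar b:=\sum_{T_*\ls V'\ls T}V'^{-\frac34\sigma}b(V').
\]
Multiplying by $V^{-3\sigma/4}$ and summing gives $\bar b\ls T^{-\sigma/2}+T_*^{-3\sigma/4}\bar b$. For large $T_*$ we conclude that $\bar b\ls T^{-\sigma/2}$, as required.
\end{proof}

\subsection{Translations}

\begin{proof}[Proof of Proposition \ref{PC}]
Here $H$ is the operator associated with $h_0$.

\Part{1}{Pointwise bounds}
If $|F|\le\bar F(t,r)$, positivity of the flat fundamental solution gives
\[
|E_\mk F|\ls r^{-1}\iint_{|u|\le v'\le t+r,\ u'\le u}r'\bar F\,du'dv',\qquad u'=t'-r',\quad v'=t'+r'.
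\]
Commuting with the $Z$, we obtain $E_\mk:W_k^{*a}\to W_k^a$ for $a>0$. The coefficients in \eqref{Hform} are of size $\tau_+^{-3/2-\lambda}\tau_-^{\nu-1/2}$. Since $\epsilon\le\frac\delta2$ and $\tau_-\ls\tau_+$,
\begin{equation}\label{gain}
H:W^b_{k+2}\to W_k^{*\min(\lambda,\,b+\delta/2)},\qquad b\ge0 .
\end{equation}

For $a>0$ we have $W_k^{*a}\subset Y_k$. So $\phi=E_0F$ lies in $W^0_{k-1}$, by Proposition \ref{PA} and \eqref{KS}. Now insert this repeatedly in $\phi=E_\mk(F-H\phi)$. By \eqref{gain}, each iteration loses two derivatives and raises the exponent by $\frac\delta2$, until it reaches $a$. At most $j_0=\lceil2\lambda/\delta\rceil$ iterations are needed. This proves I).

\Part{2}{An expansion}
All functions below are supported in $\D_V$. By Proposition \ref{PA} we may assume $U\gg V$. Let $D=V\p$. It is a combination of the $Z$ with coefficients in $\mathcal S(V/\tau_-)$. On $\D_V$, every iterated commutator of $H$ with the fields $D$ therefore has the form \eqref{Hform}.

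Fix a large integer $p$. Iterating Lemma \ref{lift} gives
\[
G=\sum_{|\alpha|\le p}D^\alpha G_\alpha,\qquad \|G_\alpha\|_{Y_{i+p}}\ls\|G\|_{Y_i}\quad\text{for all }i .
\]
We have $E_0D=DE_0+E_0[D,H]E_0$. By induction, $E_0G$ is a finite linear combination of terms
\[
D^\gamma\Phi,\qquad \Phi=E_0H_1E_0\cdots H_jE_0G_\alpha,\qquad |\gamma|+j\le p,
\]
where the $H_i$ are iterated commutators as above. Proposition \ref{PA} and \eqref{Hest} give
\begin{equation}\label{PhiX}
\|\Phi\|_{X_i}\ls V^{-\frac{j\delta}2}\|G_\alpha\|_{Y_{i+j}} .
\end{equation}

We claim that, after increasing $m_0$ by an amount depending only on $\delta$ and $\nu$,
\begin{equation}\label{PhiW}
\|\Phi\|_{W^\lambda_{i+1}}\ls V^{\lambda-\frac\delta2}V^{-(j-j_0)_+\frac\delta2}\|G_\alpha\|_{Y_{i+j+m_0}} .
\end{equation}
When $j=0$, one must first subtract $E_\mk G_\alpha$ from $\Phi$. This is harmless, since by Huygens' principle $E_\mk G_\alpha$ is supported in $u\approx V$.

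By I) and \eqref{gain}, each factor $E_0H_i$ maps $W^b$ to $W^{\min(\lambda,b+\delta/2)}$ with a fixed loss of derivatives. If $j\ge j_0$, apply this to the leftmost $j_0$ factors. Bound what remains in $W^0$ by \eqref{PhiX} and \eqref{KS}.

If $j<j_0$, write $E_0G_\alpha=E_\mk G_\alpha-E_0HE_\mk G_\alpha$. By its support and \eqref{KS}, the function $E_\mk G_\alpha$ has size $O(V^{\lambda-\delta/2})$ in $W^{\lambda-\delta/2}$. One factor $E_0H$ or $E_0H_i$ maps this space to $W^\lambda$. This proves \eqref{PhiW}.

\Part{3}{Estimate \eqref{tail}}
On a time slice, $\|\phi\|_{L^2(\tau_-\approx U)}\ls U^{-\lambda}\|\phi\|_{W_0^\lambda}$. Choose $j_1$ with $(j_1-j_0)\frac\delta2\ge N+\lambda$, and take $p=N+j_1+m_0$. There are three kinds of terms.
\begin{itemize}
\item If $|\gamma|\ge N$, then $D^\gamma$ supplies a factor $(V/U)^N$. Use \eqref{PhiX} with $i=k+|\gamma|$ to get the first term of \eqref{tail}.
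\item If $|\gamma|<N$ and $j<j_1$, use \eqref{PhiW} with $i=k+|\gamma|$. Since $i+j+m_0\le k+p$, we get the second term.
\item If $j\ge j_1$, use \eqref{PhiW} with the same $i$. Since $i+j\le k+p$, we get the third term.\qedhere
\end{itemize}
\end{proof}

\section{Local Energy Decay for Derivatives}\label{s6}

Fix $V\gtrsim T_*$ and a final time $T_f\le2V^{1+\delta_0/2}$. In this section all norms are taken over $t\le T_f$. A function is called \emph{confined} if it is supported in $\D_V$. On $\D_V\cap\{t\le T_f\}$ we have $u\gtrsim r^{1-\delta_0/2}$, and so
\begin{equation}\label{symb}
|\p^Jh|\ls\jap r^{-\delta_0-\min(|J|,2)} .
\end{equation}
Since $P$ has no zeroth order term, confined functions satisfy
\begin{equation}\label{comm}
\|[P,\p^J]w\|_{LE^*(\jap r\approx R)}\ls R^{-\delta_0}\|w\|_{LE_{1,|J|-1}},\qquad |J|\ge1 .
\end{equation}
Assumptions \ref{A2} and \ref{A3} apply on the slab $t\le T_f$, although they were stated for the old time function. Indeed, one extends $Pw$ slightly past $T_f$ by reflection and solves forward.

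Let $h'$ be either $h_1$, or $(1-\chi_{R})h$ with $R$ large, and let $P'=\Box+\p_ah'^{ab}\p_b$. After a further cutoff in $u/V$ outside $\D_V$, the tensor $h'$ is small in the sense of \eqref{MT}. The commutators \eqref{comm} for $P'$ are supported at large $r$, so they can be absorbed. For confined $w$ we therefore have
\begin{equation}\label{small}
\|w\|_{LE_{k,m}}\ls\|P'w\|_{LE^*_{k,m}},\qquad k=0,1 .
\end{equation}
The goal of this section is the same bound for $P$.

\begin{prop}\label{PE}
Under Assumption \ref{A2} or \ref{A3}, confined functions satisfy
\[
\|w\|_{LE_{k,m}}\ls\|Pw\|_{LE^*_{k,m+\ell}},\qquad k=0,1,\quad m\ge0 .
\]
\end{prop}

\subsection{A radiation estimate}
Define
\[
\B w=\big|\p_tw+\jap r^{-1}(x\cdot\nabla w+w)\big|+\jap r^{-\frac{\delta_0}2}\big(|\p w|+\jap r^{-1}|w|\big).
\]

\begin{lem}\label{rad}
Let $w$ be confined, $k\in\{0,1\}$ and $R\ge1$. Put $\mathcal X=\|w\|_{LE_{k,m}}+\|Pw\|_{LE^*_{k,m}}$. For $k\le|J|\le k+m$,
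\begin{equation}\label{somm}
R^{-1}\|\B\p^Jw\|_{L^2(r\le R)}^2\ls R^{-\delta_0}\mathcal X^2+\mathcal X\,\|\min(1,\jap r/R)\,\p^JPw\|_{LE^*}.
\end{equation}
If $\zeta$ is a fixed smooth function of $(t-\jap r-s)/R$ with compactly supported derivative, where $s\in\R$, then on $r\ls R$,
\begin{equation}\label{zeta}
|\p^J[P,\zeta]w|\ls R^{-1}\B\p^Jw+R^{-1}\jap r^{-1}\sum_{|J'|<|J|}\big(|\p\p^{J'}w|+\jap r^{-1}|\p^{J'}w|\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_{R'}\min(1,R'/R)R'^{-\delta_0}\ls R^{-\delta_0}$. By \eqref{comm}, it therefore suffices to prove \eqref{somm} for $J=0$.

Let $f=r/(r+R)$ and $\psi=rw$. Modulo a divergence on the sphere,
\[
-2fL\psi\cdot r\Box w=\bL\big(f(L\psi)^2\big)+L\big(fr^{-2}|\nabla_\omega\psi|^2\big)+f'(L\psi)^2-(fr^{-2})'|\nabla_\omega\psi|^2 .
\]
After integration, all terms on the right are nonnegative. Moreover $f'\ge(4R)^{-1}$ on $r\le R$.

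The multiplier $fr^{-1}Lr$ equals $(r+R)^{-1}(r\p_t+x\cdot\nabla+1)$, and its coefficients are Lipschitz. Integrating by parts as in \eqref{mult}, we see that $h$ contributes a bulk term bounded by
\[
\frac{\jap r^{-\delta_0}}{r+R}\big(|\p w|^2+\jap r^{-2}|w|^2\big),
\]
whose integral is $O(R^{-\delta_0}\mathcal X^2)$. Its boundary term has the same bound, by \eqref{energy} and Hardy's inequality. This controls $r^{-1}L\psi$. The rest of $\B w$ is estimated directly by the $LE$ norm, which proves \eqref{somm}.

For \eqref{zeta}, note that $u'=t-\jap r$ satisfies
\[
\mk^{-1}(du',dw)=-\p_tw-\jap r^{-1}x\cdot\nabla w,\qquad \mk^{-1}(du',du')=-\jap r^{-2},\qquad \Box u'=-2\jap r^{-1}-\jap r^{-3}.
\]
Together with \eqref{symb}, this gives the case $J=0$. A derivative falling on the coefficients of $[P,\zeta]$ gains a factor $\jap r^{-1}$, which gives the general case.
\end{proof}

\subsection{Higher derivatives}

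\begin{proof}[Proof of Proposition \ref{PE} for $k=0$]
Under Assumption \ref{A3} there is nothing to prove, so we assume \eqref{LED}. We induct on $m$. Let $m\ge1$, and put $X=\|w\|_{LE_{0,m}}$ and $Y=\|Pw\|_{LE^*_{0,m}}$. By induction $\|w\|_{LE_{0,m-1}}\ls Y$. Apply \eqref{LED} to $\p^Jw$ and use \eqref{comm}. For a fixed large $R_0$ this gives
\begin{equation}\label{core}
X\ls Y+\|w\|_{H^{m+1}(r\le R_0)} .
\end{equation}
Here and below $H^s$ is the spacetime Sobolev space. Fix $R_1\gg R_0$. We will introduce a length $\mathsf L\gg R_1$ and take $T_*\gg\mathsf L$. Constants depend on $\mathsf L$ only when they are written $C_{\mathsf L}$.

\step{1}{Null geodesics}
Let $p=\mathfrak g^{ab}\xi_a\xi_b$, and parametrize its null bicharacteristics $(x(t),\xi(t))$ by $t$. Both $|H_pt|$ and the energy of the geodesic with respect to the unit normal are comparable to $|\xi|$.

We use Sbierski's theorem on Gaussian beams \cite[Part I]{Sb}. Given a null geodesic on a compact interval $[t_0,t_1]$ and a neighborhood of it, the theorem provides solutions of $\Box_gw=0$ with two properties. Their initial energy equals that of the geodesic. Their energy in the neighborhood at time $t$ is arbitrarily close to that of the geodesic, uniformly for $t\in[t_0,t_1]$.

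We only need geodesic segments in $r\le\frac12t$, where the two time functions coincide. Applying \eqref{LED} to these solutions gives, for each fixed $R$,
\[
\int_{t_0}^{t_1}1_{|x(t)|\le R}\,|\xi(t)|\,dt\ls_R|\xi(t_0)| .
\]
Since $\dot x$ and $\frac d{dt}\log|\xi|$ are bounded, it follows that $|\xi(t)|\ls_R|\xi(t_0)|$ whenever $t\ge t_0$ and $|x(t)|\le R$. Hence
\begin{equation}\label{geo}
\int_{t_0}^{t_1}1_{|x(t)|\le2R_1}\,|\xi(t)|^{2m+1}\,dt\ls|\xi(t_0)|^{2m+1}.
\end{equation}

\step{2}{A finite window}
Let $t_1\gg\mathsf L$. Let $z$ be defined for $t\le t_1$ and supported in $\{t\ge t_1-3\mathsf L,\ r\le3\mathsf L\}$. We claim that
\begin{equation}\label{window}
\|\chi_{R_1}z\|_{H^{m+1}(t\le t_1-2)}^2\le\big(C\|Pz\|_{H^m}+C_{\mathsf L}\|z\|_{H^m}\big)\|z\|_{H^{m+1}} .
\end{equation}
Let $a$ be $\chi_{R_1}$ times a cutoff which equals $1$ for $t\le t_1-2$ and $0$ for $t\ge t_1-\frac32$. On $\{p=0\}$, near the support of $z$, define
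\[
q=-\int_t^\infty\frac{a^2|\xi|^{2m+2}}{H_pt}\,dt',
\]
where the integral follows the bicharacteristic forward in time. Then $q$ is homogeneous of degree $2m+1$. By \eqref{geo}, $|q|\le C|\xi|^{2m+1}$. Extend $q$ off $\{p=0\}$ with the same properties, and cut it off away from the support of $z$. Near that support,
\[
H_pq=a^2|\xi|^{2m+2}+bp,
\]
where $b$ has degree $2m$. Both $q$ and $b$ vanish for $t\ge t_1-\frac32$. All their seminorms are at most $C_{\mathsf L}$, uniformly in $t_1$.

Let $Q$ be a quantization of $q$. Cut $z$ off smoothly in $t_1-1\le t\le t_1$. By pseudolocality, the resulting commutator with $P$ contributes only $C_{\mathsf L}\|z\|_{H^m}\|z\|_{H^{m+1}}$. Since $P$ is symmetric,
\[
\langle[P,Q]z,z\rangle=\langle Qz,Pz\rangle-\langle Pz,Q^*z\rangle .
\]
The bound on $q$ shows that $Q$ and $Q^*$ satisfy $\|Qf\|_{H^{-m-1}}\le C\|f\|_{H^m}+C_{\mathsf L}\|f\|_{H^{m-1}}$. The symbol calculus now yields
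\[
\|az\|_{H^{m+1}}^2\le\big(C\|Pz\|_{H^m}+C_{\mathsf L}\|Pz\|_{H^{m-1}}+C_{\mathsf L}\|z\|_{H^m}\big)\|z\|_{H^{m+1}} .
\]
To remove the middle term, interpolate between $H^m$ and $H^{m-2}$ and use $\|Pz\|_{H^{m-2}}\ls\|z\|_{H^m}$. This proves \eqref{window}.

\step{3}{Summation}
Take a partition of unity $\zeta_j=\zeta((t-\jap r)/\mathsf L-j)$, with $\zeta$ supported in $[-1,1]$. Apply \eqref{window} to $z_j=\zeta_jw$, with $t_1=\min(T_f,(j+2)\mathsf L)$. The windows have bounded overlap. By Lemma \ref{rad} and the induction hypothesis,
\begin{gather*}
\sum_j\|Pz_j\|_{H^m}^2\ls\mathsf L^{-1-\delta_0}X^2+C_{\mathsf L}(XY+Y^2),\\
\sum_j\|z_j\|_{H^{m+1}}^2\ls\mathsf LX^2+C_{\mathsf L}Y^2,\qquad \sum_j\|z_j\|_{H^m}^2\le C_{\mathsf L}Y^2 .
\end{gather*}
The inequalities of Cauchy--Schwarz and Young then give
\[
\|w\|_{H^{m+1}(r\le R_1,\ t\le T_f-2)}^2\ls\mathsf L^{-\frac{\delta_0}2}X^2+C_{\mathsf L}Y^2 .
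\]
A local energy estimate extends this bound to $\{r\le R_0,\ t\le T_f\}$. For large $\mathsf L$, the first term is absorbed in \eqref{core}.
\end{proof}

\subsection{Subtracting the average}
Integrating $\p_rF$ from infinity gives the Hardy inequality
\begin{equation}\label{hardy}
\|F\|_{LE^*(r\le2\rho)}\ls\rho\,\|\nabla_xF\|_{LE^*},\qquad\rho\ge1 .
\end{equation}

\begin{lem}\label{glue}
Let $1\le\rho\ll V$, and suppose that $P'=P$ for $r\ge\rho$. Let $w$ be confined, with $P'w=F$. Let $c(t)$ be the average of $w$ over $[t-\rho,t]\times\{r\le\rho\}$ against a rescaled smooth bump function. Put
\[
\td w=w-\chi_\rho(w-c),\qquad G=F-P\td w .
\]
Then $G$ is supported in $r\le2\rho$. For $k=0,1$, uniformly in $\rho$,
\[
\|\td w-w\|_{LE_{k,m}}+\|G\|_{LE^*_{k,m}}\ls\|w\|_{LE_{k,m}(r\le2\rho)}+\|F\|_{LE^*_{k,m}} .
\]
The same holds on any time interval, if the interval on the right side is extended by $\rho$ into the past.
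\end{lem}

\begin{proof}
We have
\[
G=\chi_\rho(F-Pc)+[P,\chi_\rho](w-c),\qquad Pc=\mathfrak g^{00}c''+(\p_ah^{a0})c' .
\]
Let $\Theta=\|w\|_{LE_{k,m}(r\le2\rho)}$, so that $\|\p w\|_{L^2(r\le2\rho)}\ls\rho^{\frac12+k}\Theta$. Poincar\'e's inequality on cylinders of size $\rho$ and the definition of $c$ give
\[
\|w-c\|_{L^2(r\le2\rho)}\ls\rho^{\frac32+k}\Theta,\qquad \|c^{(j)}\|_{L^2_t}\ls\rho^{k-j}\Theta\quad(j\ge1).
\]
When $k=0$ the second bound also holds for $j=0$. With Leibniz' rule, these bounds control $\td w-w$ and $[P,\chi_\rho](w-c)$. The term $\chi_\rho F$ is controlled by \eqref{hardy}.

It remains to bound $\chi_\rho Pc$. On $r\le2\rho$, the $LE^*$ norm of $\jap r^{-s}f(t)$ is at most $C\sum_{R\ls\rho}R^{2-s}\|f\|_{L^2_t}$. For $k=0$ we use
$|\p^J(\chi_\rho Pc)|\ls\jap r^{-1}|c'|+\sum_{j\ge2}|c^{(j)}|$.
For $k=1$ we have $|J|\ge1$, and we use
\[
|\p^J(\chi_\rho Pc)|\ls\jap r^{-2-\delta_0}|c'|+\jap r^{-1}|c''|+\sum_{j\ge3}|c^{(j)}| .
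\]
The sums run over $j\le|J|+2$. Each term contributes $O(\Theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PE} for $k=1$]
Let $P'$ be the operator associated with $(1-\chi_R)h$, for a fixed large $R$. Let $w'$ be the forward solution of $P'w'=Pw$. Apply Lemma \ref{glue} to $w'$ with $\rho=2R$, so that $w=\td{w'}+EG$. By \eqref{small} and the lemma,
\[
\|\td{w'}\|_{LE_{1,m}}+\|G\|_{LE^*_{1,m+\ell}}\ls\|Pw\|_{LE^*_{1,m+\ell}} .
\]
Since $\rho$ is fixed, \eqref{hardy} shows that $G$ satisfies the same bound in $LE^*_{0,m+1+\ell}$. Now apply the case $k=0$ to $EG$.
\end{proof}

\section{The Approximate Huygens Principle}\label{s7}

\subsection{Proof of Proposition \ref{PD}}
Let $M=T/V$ and $m'=m+2\ell$. We apply Section \ref{s6} with $T_f=2T$, taking $\mu\le\frac12\delta_0$. Write
\[
\|w\|_{(m)}=\sum_{j\le k}V^{1+j}\|w\|_{LE_{j,m}},\qquad \|F\|_{(m)}^*=\sum_{j\le k}V^{1+j}\|F\|_{LE^*_{j,m}},
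\]
and normalize $\|F\|^*_{(m')}=1$. Replacing $V$ by $T$ in these norms costs at most $M^2$. Since $N$ is arbitrary, it suffices to prove that
\[
\|EF\|_{(m)}\ls M^{-N}\quad\text{on }\C_T .
\]
For bounded $M$ this is Proposition \ref{PE}, so we assume that $M$ is large.

Choose $\eta$ in \eqref{h01} so small that Proposition \ref{PB} applies to $h_1$, with $\sigma=\frac\delta2$ and this $N$, at all orders up to $k+m'$. Put $\kappa=\frac13\min(\delta_0,\eta)$. Take $\mu\le\min(\frac\eta2,\frac\kappa N)$. Then
\[
T^{-\frac\delta4}\le V^{-\kappa}\le M^{-N}.
\]

\step{1}{The flattened solution}
Let $P_1$ be the operator associated with $h_1$, and let $w_1=E_1F$. By \eqref{small}, $\|w_1\|_{(m')}\ls1$. Put $\theta=1-\chi_0(t/2V)$. Then $\theta w_1=E_1F'$, where $F'=[P_1,\theta]w_1$ is supported in $\tau_-\approx\tau_+\approx V$. Since $h_1$ is regular,
\[
\|F'\|_{Y_i}\ls\sum_{|J|\le i+1}V^{|J|-\frac12}\|\p^Jw_1\|_{L^2(t\le4V)}\ls V^{(i-k)_+},\qquad i\le k+m' .
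\]
Proposition \ref{PB} gives $[w_1]_{i,T'}\ls M^{-N}V^{(i-k)_+}$ for $2^{-8}T\le T'\le T$.

Let $\td\chi$ be a cutoff at scale $T'$ which, for $t\le2T'$, equals $1$ on $\C_{T'}$ and is supported in $\td\C_{T'}$. On $t\le2T'$ we have
$\|\p^J[P_1,\td\chi]w_1\|_{LE^*}\ls T^{-1-|J|}[w_1]_{|J|,T'}$.
Applying \eqref{small} to $\td\chi w_1$, we find
\begin{equation}\label{late}
\|w_1\|_{(m')}\ls M^{-N}\quad\text{on }\{2^{-9}T\le t\le2T,\ r\le\tfrac12t\}.
\end{equation}

\step{2}{The correction}
Let $\rho=2(2T)^{1-\eta}\ll V$, so that $P_1=P$ for $r\ge\rho$ and $t\le2T$. Lemma \ref{glue} gives
\[
EF=\td{w_1}+EG,\qquad \|G\|^*_{(m')}\ls1 .
\]
By \eqref{late} and the local form of that lemma, $\|\td{w_1}\|_{(m)}\ls M^{-N}$ on $\C_T$.

Write $G=G'+G''$, where $G'=\chi_0(2^7t/T)G$. For the same reason $\|G''\|^*_{(m')}\ls M^{-N}$. So $EG''$ is acceptable, by Proposition \ref{PE}.

\step{3}{Sources near the origin}
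It remains to estimate $w=EG'$. Its source is supported in $\{t\le2^{-6}T,\ r\le2\rho\}$. Let
\[
\zeta=1-\chi_0\big(2^5(t-\jap r)/T\big).
\]
Then $\zeta=1$ on $\C_T$ and $\zeta G'=0$. Hence $P(\zeta w)=[P,\zeta]w$, and this is supported in $r\le2T$.

Apply Lemma \ref{rad} with $R=2T$, bounding $w$ by Proposition \ref{PE}. On the support of $G'$ the weight in \eqref{somm} is $O(\rho/T)$. On $r\le2T$ we have $\|f\|_{LE^*}\ls T^{1/2}\|f\|_{L^2}$. For $j\le k$ we obtain
\[
\|[P,\zeta]w\|_{LE^*_{j,m+\ell}}\ls\Big(T^{-\delta_0}+\frac\rho T\Big)^{\frac12}\|G'\|_{LE^*_{j,m'}}+\frac{\log T}T\|G'\|_{LE^*_{0,m'}} .
\]
When $j=1$, \eqref{hardy} bounds the last norm by $\rho\|G'\|_{LE^*_{1,m'}}$. Since $\rho/T\ls T^{-\eta}$, it follows that
\[
\|P(\zeta w)\|^*_{(m+\ell)}\ls V^{-\kappa}\le M^{-N}.
\]
One more application of Proposition \ref{PE} completes the proof.\qed

\subsection{The case $\mathcal O\ne\emptyset$}
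This case occurs only in Theorem \ref{T2} under Assumption \ref{A3}. The forward problem is well posed without boundary conditions. The flattened operators are still considered on all of $\R^3$. The proof needs four changes.
\begin{enumerate}[i)]
\item In \eqref{energy} and in the local estimates, the boundary term has a favorable sign, by the dominant energy condition.
\item In Lemma \ref{rad}, apply the multiplier to $(1-\chi_{R_0})\p^Jw$, where $\mathcal O\subset\{r<R_0\}$. The additional errors are $O(R^{-1}\mathcal X^2)$.
\item Before solving $P'w'=F$ or $P_1w_1=F$, extend $F$ to $\mathcal O$ by a fixed Sobolev extension operator. Since $\R^3\setminus\mathcal O$ is connected, \eqref{hardy} still holds. Hence the extension is bounded on $LE^*_{k,m}$ for $k=0,1$. The functions $\td w$ and $G$ of Lemma \ref{glue} are then restricted to the exterior.
\item For $\chi\phi$, replace \eqref{KS} by the inequality $\|f\|_{L^\infty}^2\ls\|\nabla f\|_{L^2}\|\nabla^2f\|_{L^2}$, which holds for compactly supported functions on a smooth exterior domain.
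\end{enumerate}

\section{Optimality}\label{s8}

\begin{proof}[Proof of Theorem \ref{T3}]
\Part{1}{The rate}
Let $u=t-r$ and $v=t+r$. Fix a real function $0\ne b\in C_c^\infty(-1,1)$ and a large number $v_0$. Set
\[
g=\Omega^2\mk,\qquad \Omega=1+b(u)c(v),\qquad c(v)=(1-\chi_0(v/v_0))\,v^{-\frac12-\lambda}\cos\log v .
\]
Then $h=(\Omega^2-1)\mk^{-1}$ satisfies Assumption \ref{A1}. The metric is flat in $r\le\frac12t$. It is non-trapping because it is conformally flat with $\Omega\approx1$.

Let $\td\phi=\Omega\phi$. In the coordinates $(u,v)$, equation \eqref{wave} becomes
\[
\Box\td\phi=-4Q\td\phi+\Omega^{-1}F,\qquad Q=\frac{(r\Omega)_{uv}}{r\Omega}=\frac{b'(u)\,(vc)'}v+O(v^{-2-\lambda}).
\]
The potential $Q$ is supported in $\{|u|\le1,\ v\ge v_0\}$, and it is $O(v^{-3/2-\lambda})$.

Integrating radially from infinity gives $\|f\|_{L^2_x(|u|\le1)}\ls t^{1/2}\|\nabla f\|_{L^2_x}$ for large $t$. Hence
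$\|Q\td\phi\|_{L^1L^2}\ls v_0^{-\lambda}\|\p\td\phi\|_{L^\infty L^2}$.
This term can be absorbed in the flat case of \eqref{MT}. The same inequality controls the terms $\td\phi\,\p\Omega$ which arise in passing between $\phi$ and $\td\phi$. So Assumption \ref{A2} holds.

For radial solutions with $F=0$, the function $\psi=r\td\phi$ satisfies $\psi_{uv}=Q\psi$. Choose the data so that $\psi=b'(u)-b'(v)$ for $v\le v_0$; they are in $C_c^\infty$. For $|u|\le1$ and $v\ge v_0$,
\[
\psi(u,v)=b'(u)+\int_{v_0}^v\!\int_{-1}^uQ\psi\,du'dv' .
\]
By Gronwall's inequality, $\psi$ converges uniformly as $v\to\infty$ to a function $\psi_\infty=b'+O(v_0^{-1/2-\lambda})$. In particular $I:=\int b'\psi_\infty\,du\ne0$.

In $u\ge1$ the metric is flat. There $\psi=f(v)-f(u)$, with $f'(v)=\int Q\psi\,du$ for $v\ge v_0$. Therefore
\[
\phi(t,0)=2f'(t)=2I\,t^{-\frac32-\lambda}\Big(\big(\tfrac12-\lambda\big)\cos\log t-\sin\log t+o(1)\Big).
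\]
This proves I).

\Part{2}{Two vector fields}
Let $g=\Phi^*\mk$, where
\[
\Phi(t,x)=\big(t,\ x+b(x)\sin t\;e_1\big)
\]
and $b\neq0$ is a small smooth function supported in $r<1$. Assumptions \ref{A1} and \ref{A2} hold, the latter by changing variables in the flat estimate.

Choose a flat solution $\phi_1$ with smooth data supported in $\frac12<r<2$ and with $\p_1\phi_1(1,0)\ne0$. Put $\phi_T=T^{-3/2}\phi_1(\cdot/T)$ and $\phi=\phi_T\circ\Phi$. Then $P\phi=0$, and $\|\p\phi(0)\|_{H^1_2}\ls1$ uniformly in large $T$. However, for $r\le1$ and $T\le t\le T+2\pi$,
\[
S^3\phi=-T^{\frac12}\,b(x)\cos t\;\p_1\phi_1(1,0)+O(T^{-\frac12}).
\]
Thus $\sup_t\|\phi(t)\|_{CE_2}\gtrsim T^{1/2}$, which proves II).
\end{proof}

\end{document}
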